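\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\cT}{\mathcal T}
\newcommand{\Pro}{\mathbb P}
\newcommand{\sm}{\setminus}

\title{Spanning trees of large degree in biased Maker--Breaker games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maker and Breaker alternately claim edges of $K_n$, Maker one per turn and Breaker $b$ per turn. Maker wants her graph to contain every $n$-vertex tree with maximum degree at most $\Delta$. Adamski, Antoniuk, Bednarska-Bzd\k{e}ga, Clemens, Hamann and Mogge showed that she succeeds if $b=1$ and $\Delta\le cn/\log n$, and the comparison with random graphs suggests that she succeeds for $b$ up to order $n/(\Delta\log n)$. We show that this prediction is false and determine the correct bias up to a constant factor. For every $k\ge2$ and $n^{1/(k+1)}+1\le\Delta\le n^{1/k}/\log^{k+6}n$, the threshold bias is $\Theta(n^{1-1/k})$. We also determine the threshold bias of the diameter game of Balogh, Martin and Pluh\'ar up to a logarithmic factor, for every fixed diameter at least $3$.
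\end{abstract}

\maketitle

\section{Introduction}

Many problems in extremal and probabilistic combinatorics ask how much of the complete graph is needed to find a given spanning subgraph. In a positional game, the edges have to be won from an opponent. In the $(1:b)$ \emph{Maker--Breaker game} on $K_n$, two players take turns claiming free edges until none are left. Maker starts and claims one edge per turn, and Breaker claims $b$ edges per turn. Maker wins if her graph has a prescribed increasing property. The largest $b$ for which she has a winning strategy is the \emph{threshold bias} of the property.

Chv\'atal and Erd\H{o}s~\cite{CE78} proved that the threshold bias for connectivity has order $n/\log n$. Gebauer and Szab\'o~\cite{GS09} showed that it is $(1+o(1))n/\log n$, and Krivelevich~\cite{Kri11} obtained the same value for Hamiltonicity. In both cases the threshold bias is the reciprocal of the threshold in the random graph $G(n,p)$. The expectation that this should happen is known as the \emph{random graph intuition}.

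Let $\cT(n,\Delta)$ be the class of $n$-vertex trees with maximum degree at most $\Delta$. Ferber, Hefetz and Krivelevich~\cite{FHK12} proved that Maker can build any given $T\in\cT(n,\Delta)$, even within $n+o(n)$ moves, if $\Delta\le n^{0.05}$ and $b\le n^{0.005}$. They raised the problem of how large the degree and the bias can be. Johannsen, Krivelevich and Samotij~\cite{JKS13} showed that Maker can build one graph containing all of $\cT(n,\Delta)$ if $\Delta\ge\log n$ and $b\Delta\log n\le cn^{1/3}$. The embedding results of Han and Yang~\cite{HY22} raise $n^{1/3}$ to $n^{1/2}$. For $b=1$, Adamski et al.~\cite{Ada25} reached $\Delta\le cn/\log n$, as the random graph intuition predicts. For polynomial $\Delta$, the hardest trees in $\cT(n,\Delta)$ have threshold $\Theta(\Delta\log n/n)$ in $G(n,p)$ by a theorem of Krivelevich~\cite{Kri10}. So the intuition predicts a threshold bias of order $n/(\Delta\log n)$.

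In the model of randomly perturbed graphs, Joos and Kim~\cite{JK20} found that the threshold for $\cT(n,\Delta)$ is governed by the integer $k$ with $n^{1/(k+1)}\le\Delta<n^{1/k}$. Their proof attaches large stars by a matching. To make this possible, it places the centres of the stars quasi-randomly and passes this quasi-randomness down the tree, one layer at a time. We use this idea to determine the threshold bias.

\begin{theorem}\label{thm:main}
For every integer $k\ge2$, there exist $c,C>0$ such that the following holds for all sufficiently large $n$. Suppose that $n^{1/(k+1)}+1\le\Delta\le n^{1/k}/\log^{k+6}n$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $b\le cn^{1-1/k}$, then Maker can build a graph that contains every tree in $\cT(n,\Delta)$.
\item There is a tree $T\in\cT(n,\Delta)$ such that, if $b\ge Cn^{1-1/k}$, then Breaker can prevent Maker from building a copy of $T$.
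\end{enumerate}
\end{theorem}

Several comments are in order.
\begin{itemize}
\item Building all trees at once has the same threshold bias, up to a constant factor, as building the hardest single tree.
\item Part (ii) also holds for $k=1$, by Proposition~\ref{prop:radius}. Together with~\cite{Ada25}, this gives the threshold bias for $\Delta=\lceil n^\alpha\rceil+1$ and every fixed $\alpha\in(0,1)$. It is $\Theta(n^{1-1/k})$ with $k=\lceil1/\alpha\rceil-1$. The random graph intuition is therefore wrong by a power of $n$ for every such $\alpha$; see Figure~\ref{fig:steps}.
\item We do not determine the threshold bias in the polylogarithmic windows just below the points $n^{1/k}$. For $\Delta=n^{o(1)}$, the theorem only shows that it is $n^{1-o(1)}$. Our strategy is also not fast in the sense of~\cite{FHK12}.
\end{itemize}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=4.2]
\draw[->] (0,0)--(1.15,0) node[below] {$\frac{\log\Delta}{\log n}$};
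\draw[->] (0,0)--(0,1.15) node[left] {$\frac{\log(n/b)}{\log n}$};
\draw[dashed] (0,0)--(1,1);
\foreach \j in {1,...,16} \draw[very thick] ({1/(\j+1)},{1/\j})--({1/\j},{1/\j});
\foreach \j/\lab in {1/1,2/\frac12,3/\frac13}{
 \draw ({1/\j},0.015)--({1/\j},-0.015) node[below] {$\lab$};
 \draw (0.015,{1/\j})--(-0.015,{1/\j}) node[left] {$\lab$};}
\end{tikzpicture}
\caption{The threshold bias $b$ (solid) and the prediction of the random graph intuition (dashed).}\label{fig:steps}
\end{figure}

The obstruction behind part (ii) concerns distances, so our results also apply to the diameter game of Balogh, Martin and Pluh\'ar~\cite{BMP09}. For fixed $D\ge3$, they showed that Maker can achieve diameter at most $D$ if $b\le c(n/\log n)^{1-1/\lceil D/2\rceil}$, and that Breaker can prevent this if $b\ge Cn^{1-1/(D-1)}$. The two exponents differ for every $D\ge4$. We show that the first one is correct, and that the radius behaves differently.

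\begin{theorem}\label{thm:distance}
Let $D\ge3$ be fixed.
\begin{enumerate}[label={\rm(\roman*)}]
\item The threshold bias for having radius at most $D$ is $\Theta(n^{1-1/(D-1)})$.
\item The threshold bias for having diameter at most $D$ is $O(n^{1-1/\lceil D/2\rceil})$.
\end{enumerate}
\end{theorem}

\section{Outline of the proof}

Breaker's strategies are short, so we only describe Maker's side here. Suppose that $T$ has many leaves. We embed $T$ without its leaves and then add the leaves by Hall's theorem. As in~\cite{JK20}, the main task is to place the parents of the leaves so that \emph{every} vertex of the host graph has many neighbours among them. The proof rests on three facts.
\begin{itemize}
\item[(a)] Maker can give every vertex about $n^{1/k}$ nearly random neighbours. Then every vertex $y$ reaches a linear number of vertices in $k$ steps, along a tree that we call the \emph{fan} of $y$ (see Section~\ref{sec:prep}).
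\item[(b)] After this, Breaker still owns few edges at most vertices. Maker gives a large set $X$ of such vertices new random neighbours. Every subset of $X$ then sends many well-distributed edges to every fan (see \ref{G5}).
\item[(c)] If $k$ layers of stars are embedded at random, starting from $X$, then the last layer contains many neighbours of every vertex (see Lemma~\ref{lem:distribute}).
\end{itemize}
Since $\Delta$ is below $n^{1/k}$, most parents of leaves have depth at least $k$, so $T$ does contain the $k$ layers needed in (c).

The order of (a) and (b) matters. If the image of the root is fixed before the game, then for $k\ge3$ Breaker wins with a much smaller bias (see Proposition~\ref{prop:diameter}). Maker therefore chooses $X$, and with it the possible images of the root, only after the fans are complete.

There are two obstacles in (c). Two vertices of $T$ may compete for the same image. We make this harmless by passing to stars that have the same size within each layer, so that it does not matter which vertex wins. Secondly, the layers may occur at many different depths of $T$, one below another. In that case we embed them separately and join them afterwards by paths of bounded length.

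Section~\ref{sec:prelim} contains the tools and Breaker's strategies. Section~\ref{sec:lemmas} shows how to extend partial embeddings. Maker's strategy is in Section~\ref{sec:prep}, and (c) is proved in Section~\ref{sec:distribution}. Section~\ref{sec:embedding} embeds trees with many leaves, and Section~\ref{sec:few} treats the remaining trees.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

We write $[n]:=\{1,\dots,n\}$, and $\log$ is the natural logarithm. A hierarchy $a\ll b$ means that $a$ is sufficiently small in terms of $b$. Implicit constants may depend on $k$.

For a graph $G$, let $|G|$ be its number of vertices. For $Y\subseteq V(G)$, let $N(Y)=N_G(Y)$ be the set of vertices that have a neighbour in $Y$. This set may intersect $Y$. We call $G$ \emph{$m$-joined} if there is an edge between any two disjoint sets of $m$ vertices. In this case
\begin{equation}\label{eq:joined}
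|V(G)\sm N(Y)|<2m\quad\text{whenever }|Y|\ge m.
\end{equation}

In a rooted tree, the \emph{depth} of a vertex is its distance from the root. A vertex does not count as its own ancestor, and $u$ lies \emph{below} $v$ if $v$ is an ancestor of $u$. A path in a tree is \emph{bare} if all its vertices have degree $2$ in the tree.

A larger bias never harms Breaker, so it suffices to prove each statement for one value of $b$. If a strategy prescribes fewer edges than a player has to claim, the remaining edges are arbitrary.

\subsection{Probabilistic tools}

We use the following facts about negative association~\cite{JP83,DR98}. The membership indicators of a uniformly random subset of fixed size are negatively associated. A union of independent negatively associated families is negatively associated. So are increasing functions of disjoint subfamilies of such a family.

\begin{lemma}[Chernoff bounds, see~\cite{JLR00,DR98}]\label{lem:chernoff}
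Let $S$ be a sum of $t$ indicator variables.
\begin{enumerate}[label={\rm(\roman*)}]
\item If each indicator has conditional expectation at least $p$ given the previous ones, then $\Pro[S\le pt/2]\le e^{-pt/8}$.
\item If each has conditional expectation at most $p$ given the previous ones, then $\Pro[S\ge3pt/2]\le e^{-pt/12}$ and $\Pro[S\ge x]\le(ept/x)^x$ for all $x>0$.
\item If the indicators are negatively associated, then $\Pro[S\le\mathbb ES/2]\le e^{-\mathbb ES/8}$.
\end{enumerate}
\end{lemma}

\subsection{Results on games and trees}

\begin{theorem}[Beck~\cite{Beck82}]\label{thm:beck}
Let $\mathcal F$ be a family of subsets of a finite set with $\sum_{F\in\mathcal F}2^{-|F|/p}<1/2$. Two players alternately claim elements, the first at most $p$ per turn and the second one per turn. Then the second player can claim an element of every $F\in\mathcal F$.
\end{theorem}

\begin{lemma}[Krivelevich~\cite{Kri10}]\label{lem:bare}
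An $n$-vertex tree with at most $\lambda$ leaves contains at least $n/l-2\lambda$ vertex-disjoint bare paths with $l$ vertices each.
\end{lemma}

\begin{theorem}[{Montgomery~\cite[Theorem~4.3]{Mon14}}]\label{thm:cover}
Let $n$ be sufficiently large, let $l\ge10^3\log^2n$ divide $n$, and let $g:=10^{10}\log^4n/\log\log n$. Let $G$ be an $n$-vertex graph with $n/l$ disjoint pairs of vertices $(x_i,y_i)$, and let $W$ be the set of the other vertices. Suppose that $G$ is $\lceil|W|/2g\rceil$-joined and that $|(N(Y)\sm Y)\cap W|\ge g|Y|$ whenever $1\le|Y|<\lceil|W|/2g\rceil$. Then $V(G)$ can be partitioned into paths with $l$ vertices, the $i$th of which joins $x_i$ and $y_i$.
\end{theorem}

The next lemma is standard.

\begin{lemma}\label{lem:split}
For every $x\in\mathbb N$, a tree with at most $n$ vertices is a union of at most $n/x+1$ subtrees with at most $2x$ edges each.
\end{lemma}
\begin{proof}
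Root the tree. If it has more than $2x$ edges, take a deepest vertex $v$ with at least $x$ vertices below it. The subtree at each child of $v$ has at most $x$ vertices, so some of these subtrees have between $x$ and $2x$ vertices in total. Together with $v$, they form one subtree of the cover. Delete them, keep $v$, and repeat.
\end{proof}

\subsection{Sharpness}

In this subsection, let $0<1/n\ll1/C\ll1/k$ and
\[
b:=\lceil Cn^{1-1/k}\rceil,\qquad a:=\lfloor b/4\rfloor.
\]
Whenever Maker claims an edge, Breaker first claims $a$ free edges at each of its ends, or all free edges there if fewer remain. This keeps Maker's maximum degree at most $L:=n/a+1$, and it leaves Breaker at least $2a$ further edges per turn. Note that $L\le n^{1/k}$, so
\begin{equation}\label{eq:budget}
a\ge20(k+1)^3L^{k-1}.
\end{equation}
Bounding Maker's degrees and then blocking all her threats goes back to Chv\'atal and Erd\H{o}s~\cite{CE78}. In~\cite{BMP09} it is used to keep one pair of vertices apart. We first do this for $n$ pairs at once.

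\begin{proposition}\label{prop:radius}
If $k\ge1$, then Breaker can ensure that every vertex is at distance more than $k+1$ from some other vertex in Maker's graph.
\end{proposition}
\begin{proof}
Fix a Hamilton cycle $H$ of $K_n$. Call a path \emph{forbidden} if it has between $2$ and $k+1$ edges and its ends are adjacent in $H$. A free edge is a \emph{threat} if it forms a forbidden path together with edges of Maker. Initially there are no threats. After Maker claims an edge $e$, Breaker claims the at most four free edges of $H$ that meet $e$, and all threats.

We check that he can afford this. A new threat $f$ lies on a forbidden path through $e$. Add the edge of $H$ joining the ends of this path, and delete $f$. The result is a path whose ends determine $f$. It consists of $e$, one edge of $H$ and at most $k-1$ further edges of Maker. By choosing its length and the positions of the two special edges, we see that there are at most $2(k+1)^3L^{k-1}$ such paths. So Breaker has enough edges by~\eqref{eq:budget}.

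Maker thus never owns a forbidden path, and she owns at most one edge of $H$ at each vertex. Hence every vertex is at distance more than $k+1$ from one of its two neighbours in $H$.
\end{proof}

If $\Delta\ge n^{1/(k+1)}+1$, then $\cT(n,\Delta)$ contains a tree of radius at most $k+1$, namely a subtree of the complete $(\lfloor\Delta\rfloor-1)$-ary tree of height $k+1$ when $\Delta$ is an integer, as we always assume. So Proposition~\ref{prop:radius} implies Theorem~\ref{thm:main}(ii). Together with Theorem~\ref{thm:main}(i), it also implies Theorem~\ref{thm:distance}(i). The next proposition, with $k=\lceil D/2\rceil$, implies Theorem~\ref{thm:distance}(ii).

\begin{proposition}\label{prop:diameter}
If $k\ge2$ and $x$ is a given vertex, then Breaker can ensure that some vertex is at distance more than $2k$ from $x$ in Maker's graph.
\end{proposition}
\begin{proof}
After Maker's first move, Breaker chooses a vertex $y\ne x$ that is not on her edge. Call a vertex \emph{touched} if it is $x$ or $y$, or if it lies on an edge of Maker. All distances refer to Maker's graph.

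In the first stage, Breaker uses up to $a$ edges per turn to claim all free edges between touched vertices. Every later edge of Maker in this stage then has a previously untouched end. So $x$ and $y$ stay in different components, and finite distances never change. With another $a$ edges per turn, Breaker claims all free edges at the vertices of distance $i$ from $x$ or $y$, for $i=0,\dots,k-2$ in turn. When he reaches $i$, the set of these vertices can no longer grow. It has size at most $2L^i$, so he needs at most $2L^{i+1}$ turns for it. The first stage therefore lasts at most $4L^{k-1}$ turns, and at most $10L^{k-1}$ vertices are touched. As Maker touches at most two new vertices per turn, $a$ edges are indeed enough by~\eqref{eq:budget}.

Let $B_x$ and $B_y$ be the balls of radius $k-1$ around $x$ and $y$ at the end of the first stage. They are disjoint, they have at most $2L^{k-1}\le a$ vertices each, and they never change again. Moreover, the following holds.
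\begin{quote}
If a vertex lies in one of the two balls, or is joined to it by an edge of Maker, then Breaker owns all edges from this vertex to the other ball.
\end{quote}
Breaker can maintain this property. Indeed, suppose that Maker claims $vw$ with $v\in B_x$, say. As $vw$ was free, $w$ is not in $B_y$ and Maker has no edge from $w$ to $B_y$. Breaker then claims all free edges from $w$ to $B_y$. The property rules out a path of length at most $2k$ from $x$ to $y$.
\end{proof}

\section{Embedding lemmas}\label{sec:lemmas}

This section uses the method of Friedman and Pippenger~\cite{FP87}, in a form that allows steps to be undone; see~\cite{FFP88,Hax01,Mon19,DKN22}. We include proofs of the versions that we need.

Fix a graph $G$ and $m\in\mathbb N$. For $U\subseteq V(G)$ and $f\colon V(G)\to\{0,1,2,\dots\}$, call the pair $(U,f)$ \emph{good} if
\[
|N(Y)\cap U|\ge\sum_{v\in Y}f(v)\quad\text{for all }Y\subseteq V(G)\text{ with }|Y|\le2m.
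\]
Here $U$ is the pool of unused vertices, and $v$ may still ask for $f(v)$ neighbours from the pool. Let $\mathbf 1_v$ be the indicator function of $v$.

\begin{lemma}\label{lem:request}
Suppose that $(U,f)$ is good and that $v\in V(G)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Suppose that $f(v)\ge1$ and that $|N(Y)\cap U|>2m\max f$ whenever $|Y|\ge m$. Then there is $u\in N(v)\cap U$ such that $(U\sm\{u\},f-\mathbf 1_v)$ is good.
\item If $u\in N(v)\sm U$, then $(U\cup\{u\},f+\mathbf 1_v)$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (ii) follows from the definition. For (i), the function $h(Y):=|N(Y)\cap U|-\sum_{w\in Y}f(w)$ is submodular. Call $Y$ \emph{tight} if $|Y|\le2m$ and $h(Y)=0$. By assumption, tight sets have fewer than $m$ vertices. By submodularity and goodness, the union of two tight sets is therefore tight.

So the union $Y^*$ of all tight sets that avoid $v$ is tight. As $h(Y^*\cup\{v\})\ge0$ and $f(v)\ge1$, there is $u\in(N(v)\cap U)\sm N(Y^*)$. Passing to $(U\sm\{u\},f-\mathbf 1_v)$ lowers $h(Y)$ by at most one, and it does so only if $v\notin Y$ and $u\in N(Y)$. No such $Y$ is tight.
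\end{proof}

In the situation of (i), we say that $v$ \emph{requests} $u$. By (ii), any request can later be undone.

Let $S$ be a tree with root $r$ and let $I\subseteq V(S)$. If $z\in I\sm\{r\}$ and the parent of $z$ is not in $I$, then the \emph{bridge} of $z$ is the path formed by the $2k$ nearest ancestors of $z$. We call $I$ \emph{admissible} if $I=\emptyset$, or if $r\in I$ and all bridges exist, avoid $I$ and are pairwise disjoint.

\begin{lemma}\label{lem:extend}
Suppose that $\Delta\ge2k$, that $\Delta^k\ge m$ and that $G$ is $m$-joined. Let $S$ be a rooted tree with maximum degree at most $\Delta$, let $I\subseteq V(S)$ be admissible, and let $\phi$ be an embedding of $S[I]$ into $G$. Suppose that
\begin{enumerate}[label={\rm(A\arabic*)}]
\item\label{A1} $|G|\ge|S|+10\Delta m$, and
\item\label{A2} $|N(Y)\sm\phi(I)|\ge3\Delta|Y|$ for all $Y\subseteq V(G)$ with $|Y|\le2m$.
\end{enumerate}
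Then $\phi$ extends to an embedding of $S$ into $G$ such that
\begin{enumerate}[label={\rm(B\arabic*)}]
\item\label{B1} $|N(Y)\sm\phi(V(S))|\ge\Delta|Y|$ for all $Y\subseteq V(G)$ with $|Y|\le2m$.
\end{enumerate}
\end{lemma}
\begin{proof}
We start with $U:=V(G)\sm\phi(I)$ and $f\equiv3\Delta$. This pair is good by \ref{A2}. If $I=\emptyset$, an arbitrary vertex makes a request, and we map the root to the requested vertex. We then repeat the following step until $S$ is embedded. Take an unembedded vertex $y$ whose parent $x$ is embedded.

If $y$ lies in no bridge, then it has no embedded child. We let $\phi(x)$ request a vertex and map $y$ to it.

Otherwise $y$ is the highest vertex of the bridge of some $z\in I$, because we embed each bridge in a single step. As the bridges are disjoint, $x$ and $z$ are the only embedded neighbours of this bridge. Using requests, we grow two disjoint trees of height $k$, one from $\phi(x)$ and one from $\phi(z)$. Each has $\min\{\Delta^i,m\}$ vertices at depth $i$, and every vertex makes at most $\Delta$ requests. Both last levels have $m$ vertices, so an edge joins them. This gives a path from $\phi(x)$ to $\phi(z)$ with $2k$ interior vertices. We map the bridge onto them and undo all requests of this step for vertices off the path.

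It remains to check that all requests are possible. Apart from the one for the root, every request of a vertex $v$ that is not undone corresponds to a separate edge of $S$ with one end mapped to $v$. Hence $f\ge2\Delta-1\ge\Delta$ between steps, which suffices for the next step. At any time, at most $2km$ vertices outside the final image are missing from the pool. So $|U|\ge9\Delta m$ by \ref{A1}. By~\eqref{eq:joined}, every set of at least $m$ vertices has more than $6\Delta m$ neighbours in $U$, and Lemma~\ref{lem:request}(i) applies. At the end, $(U,f)$ is good and $f\ge\Delta$, which gives \ref{B1}.
\end{proof}

\section{Preparation}\label{sec:prep}

The rest of the paper proves Theorem~\ref{thm:main}(i). Fix $k\ge2$, let $\theta:=1/(100k)$, and choose constants with
\[
0<1/n\ll c\ll\gamma\ll1/k.
\]
It suffices to consider $b:=\lfloor cn^{1-1/k}\rfloor$ and $\Delta:=\lfloor n^{1/k}/\log^{k+6}n\rfloor$. Let
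\[
d:=\lceil n^{1/k}\rceil,\qquad s:=\lfloor\theta d\rfloor,\qquad m:=\lceil10b\log n\rceil.
\]
Then
\begin{equation}\label{eq:params}
bd\le2cn,\qquad\frac{\theta^kn}{2}\le s^k\le\theta n,\qquad2dm\le n\log n,\qquad\Delta m\le\frac n{\log^7n},\qquad\Delta^k\ge m.
\end{equation}
In particular,
\begin{equation}\label{eq:enough}
\theta\min\{dj,n\}\ge3\Delta j\quad\text{for all }0\le j\le2m.
\end{equation}
Partition $V:=V(K_n)$ into sets $W_0,\dots,W_k$ of size $\lfloor n/(15k)\rfloor$ and a set $W^*$. Then $|W^*|\ge0.9n$.

The game is finite and has perfect information, so one of the players has a winning strategy. It is therefore enough to give a random strategy for Maker that wins with positive probability against every fixed strategy of Breaker. This approach is due to Bednarska and \L uczak~\cite{BL00}. Letting the most endangered vertex choose a random edge follows~\cite{GS09,Kri11,FKN15}. We write $M$ for Maker's graph at the end of the game.

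\medskip\noindent{\bf Even turns.}
Maker follows Theorem~\ref{thm:beck} with $p=2b+1$, and she regards the edges from her own odd turns as claimed by the opponent. The family $\mathcal F$ consists of the edge sets of all complete bipartite subgraphs with two parts of size $m$. The theorem applies because $n^{2m}2^{-m^2/(2b+1)}<1/2$. Hence $M$ is $m$-joined.

\medskip\noindent{\bf Odd turns.}
A \emph{pick} by a vertex $v$ is the following move. Maker chooses $u$ uniformly at random among the vertices $u\ne v$ for which Breaker does not own $uv$. She claims $uv$ unless she already owns it. There are two phases.
\begin{itemize}
\item In Phase 1, every vertex $v\in V$ makes $d$ picks. Let $\Gamma(v)$ be the set of vertices it picks.
\item Let $X$ be the set of vertices in $W_0$ at which Breaker owns at most $\gamma n/2$ edges just before the first pick of Phase 2. In Phase 2, every $x\in X$ makes $d$ further picks. Let $\Gamma'(x)$ be the set of vertices it picks in this phase.
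\end{itemize}
We write $\Gamma(Y):=\bigcup_{v\in Y}\Gamma(v)$, and similarly for $\Gamma'$.

Within a phase, the order of the picks is as follows. Let $\beta(v)$ be the number of edges at $v$ that Breaker has claimed since the first pick of the phase. Let $\rho(v)$ be the number of picks that $v$ has made in the phase. Among the vertices that still have picks to make, Maker chooses one with the largest \emph{danger} $\exp(\beta(v)/(10b)-\rho(v))$.

Each phase lasts at most $2nd$ turns, in which Breaker claims at most $4cn^2$ edges. So the game does not end before Phase 2 does. It also follows that
\begin{equation}\label{eq:X}
|X|\ge|W_0|-16cn/\gamma\ge n/(18k)\ge5.5\,\theta n.
\end{equation}

\begin{claim}\label{cl:pick}
Whenever a vertex makes a pick, Breaker owns at most $\gamma n$ edges at it.
\end{claim}
\begin{proof}
Let $\Phi$ be the total danger of the vertices that still have picks to make in the current phase. Initially $\Phi\le n$. A pick by a vertex of maximum danger $\mu$ lowers $\Phi$ by at least $(1-1/e)\mu>\mu/2$. Before the next pick, Breaker raises the values $\beta(v)$ by amounts $a_v$ with $\sum_va_v\le4b$. This raises $\Phi$ by at most
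\[
\mu\sum_v\big(e^{a_v/(10b)}-1\big)\le\mu(e^{0.4}-1)<\mu/2.
\]
Thus $\Phi\le n$ before every pick, and the picking vertex satisfies $\beta(v)\le10b(d+\log n)\le\gamma n/2$. In Phase 2, it had at most $\gamma n/2$ edges of Breaker when the phase began.
\end{proof}

By Claim~\ref{cl:pick}, conditional on the game so far, every picked vertex $u$ satisfies
\begin{equation}\label{eq:pick}
\frac{|Z|}n-2\gamma\le\Pro[u\in Z]\le\frac{2|Z|}n\quad\text{for all }Z\subseteq V.
\end{equation}

We will show that the following properties hold with high probability.
\begin{enumerate}[label={\rm(G\arabic*)}]
\item\label{G1} $|\Gamma(Y)\cap W|\ge\theta\min\{d|Y|,n\}$ for all $Y\subseteq V$ and $W\in\{W_1,\dots,W_k,W^*\}$.
\item\label{G2} Every vertex lies in $\Gamma(v)$ for at most $3d$ vertices $v$.
\item\label{G3} If $1\le|Z|=|Z'|\le m$, then $\sum_{z\in Z}|\Gamma(z)\cap Z'|<|Z|\log^2n$.
\item\label{G4} $|\Gamma'(Y)\cap X|\ge\theta\min\{d|Y|,n\}$ for all $Y\subseteq X$.
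\end{enumerate}

To state the last property, suppose that \ref{G1} holds. At the end of Phase 1, we fix a \emph{fan} for each $y\in V$ as follows. Let $Y_{k+1}(y):=\{y\}$. For $i=k,\dots,1$, give every $v\in Y_{i+1}(y)$ a set of $s$ \emph{successors} in $\Gamma(v)\cap W_i$, so that these sets are pairwise disjoint. Let $Y_i(y)$ be their union. This is possible by Hall's theorem and \ref{G1}, because $s\le\theta d$ and $s^k\le\theta n$. Thus $|Y_i(y)|=s^{k+1-i}$.

Every $z\in Y_1(y)$ has a unique \emph{route} $u_1,\dots,u_k$, in which $u_1=z$ and each $u_i\in Y_i(y)$ with $i<k$ is a successor of $u_{i+1}$. Note that $u_k\in\Gamma(y)$, and that all vertices of $Y_i(y)$ lie on equally many routes. By the route of a pair $(x,z)$ we mean the route of $z$.
\begin{enumerate}[label={\rm(G\arabic*)},start=5]
\item\label{G5} For all $y\in V$ and non-empty $A\subseteq X$, there is a set $E$ of at least $\theta^kd|A|/10$ pairs $(x,z)$, with $x\in A$ and $z\in\Gamma'(x)\cap Y_1(y)$, with the following property. For each $i\in[k]$, every vertex of $Y_i(y)$ lies on the routes of at most $\lceil d|A|/s^{k+1-i}\rceil$ pairs in $E$.
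\end{enumerate}

\begin{claim}
With probability $1-o(1)$, properties \ref{G1}--\ref{G5} all hold.
\end{claim}
\begin{proof}
For \ref{G1}, fix $Y$ and $W$, and consider the $d|Y|$ picks by vertices of $Y$ in the order in which they occur. Call a pick successful if it finds a new vertex of $W$, or if $\theta n$ vertices of $W$ have already been found. As $|W|\ge5.5\,\theta n$, each pick is successful with conditional probability at least $4\theta$ by~\eqref{eq:pick}. By Lemma~\ref{lem:chernoff}(i), there are fewer than $\theta d|Y|$ successes with probability at most $e^{-\theta d|Y|/2}\le n^{-3|Y|}$. A union bound gives \ref{G1}. Conditional on Phase 1, the same argument and~\eqref{eq:X} give \ref{G4}.

Each of the $nd$ picks in Phase 1 hits a given vertex with conditional probability at most $2/n$. So \ref{G2} follows from Lemma~\ref{lem:chernoff}(ii).

For \ref{G3}, each of the $d|Z|$ picks by vertices of $Z$ lands in $Z'$ with conditional probability at most $2m/n\le(\log n)/d$. So a given pair $Z,Z'$ violates \ref{G3} with probability at most $(e/\log n)^{|Z|\log^2n}\le n^{-4|Z|}$, and a union bound applies.

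For \ref{G5}, condition on Phase 1 and fix $y$ and $A$. Start with $E=\emptyset$ and go through the $d|A|$ picks by vertices of $A$ in Phase 2. Call a vertex of $Y_i(y)$ \emph{full} if it lies on the routes of $\lceil d|A|/s^{k+1-i}\rceil$ pairs in $E$. If $x$ picks $z$, we add $(x,z)$ to $E$ provided that $z\in Y_1(y)$, the pair is new, and the route of $z$ has no full vertex.

As long as $|E|\le d|A|/(2k)$, at most a $1/(2k)$ fraction of each $Y_i(y)$ is full. Then at least half of the routes have no full vertex. By~\eqref{eq:params} and~\eqref{eq:pick}, the next pick is added with conditional probability at least
\[
\frac{s^k/2-d}n-2\gamma\ge\frac{\theta^k}5.
\]
Count a pick as successful if it is added or if $|E|>d|A|/(2k)$ already holds. Since $\theta^k/10\le1/(2k)$, Lemma~\ref{lem:chernoff}(i) shows that $|E|<\theta^kd|A|/10$ at the end with probability at most $e^{-\theta^kd|A|/40}\le n^{-4|A|}$. A union bound over $y$ and $A$ finishes the proof.
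\end{proof}

From now on, we fix an outcome in which \ref{G1}--\ref{G5} hold. It remains to show that $M$ contains every $T\in\cT(n,\Delta)$.

\section{Distribution of the parents of leaves}\label{sec:distribution}

The next lemma produces the images of $k$ layers of stars. Its random choices are made after the game, so Breaker cannot react to them.

\begin{lemma}\label{lem:distribute}
Suppose that $A\subseteq X$ and $t_1,\dots,t_k\in[\Delta]$, and that $q:=|A|t_1\cdots t_k$ satisfies
\[
n^{1-1/k}\log^{5/2}n\le q\le n/\log n.
\]
Let $Q_0:=A$. Then there are sets $Q_i\subseteq W_i$ for $i\in[k]$ such that the following hold.
\begin{enumerate}[label={\rm(Q\arabic*)}]
\item\label{Q1} For each $i\in[k]$, every vertex of $Q_i$ can be assigned to an $M$-neighbour in $Q_{i-1}$ so that no vertex receives more than $t_i$ vertices.
\item\label{Q2} $|\Gamma(y)\cap Q_k|\ge\log^2n$ for every $y\in V$.
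\end{enumerate}
\end{lemma}
\begin{proof}
We define an auxiliary digraph. It has an arc from each $x\in A$ to each $z\in\Gamma'(x)\cap W_1$. For $i\in[k-1]$, it has an arc from $u\in W_i$ to $v\in W_{i+1}$ whenever $u\in\Gamma(v)$. All arcs are edges of $M$, and all out-degrees are at most $3d$ by \ref{G2}. We add dummy arcs so that exactly $3d$ arcs leave each vertex of $A\cup W_1\cup\dots\cup W_{k-1}$.

Independently, every such vertex in $W_{i-1}$ \emph{opens} a uniformly random set of $t_i$ arcs leaving it. For $i=1,\dots,k$, let $Q_i$ be the set of vertices of $W_i$ that receive an open non-dummy arc from $Q_{i-1}$. Then \ref{Q1} holds.

Fix $y\in V$ and take $E$ from \ref{G5}. A pair $e=(x,z)\in E$ with route $u_1,\dots,u_k$ defines a directed path $P_e:=xu_1\dots u_k$. Call $P_e$ open if all its arcs are open. This happens with probability
\[
\pi:=\frac{t_1\cdots t_k}{(3d)^k},
\]
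and in that case $u_k\in\Gamma(y)\cap Q_k$.

Consider another pair $e'\in E$ whose route also ends in $u_k$. Let $i\in[k]$ be minimal such that the route of $e'$ contains $u_i$. Then the first $i$ arcs of $P_{e'}$ are not in $P_e$. Arcs leaving different vertices are independent, and two arcs leaving the same vertex are negatively correlated. So $P_e$ and $P_{e'}$ are both open with probability at most $\pi t_1\cdots t_i/(3d)^i$. By \ref{G5}, there are at most $d|A|/s^{k+1-i}$ such pairs $e'\ne e$ for each $i$. Therefore
\begin{equation}\label{eq:pairs}
\sum_{e'}\Pro[P_e\text{ and }P_{e'}\text{ are open}]
\le\pi\sum_{i=1}^k\frac{d|A|\,t_1\cdots t_i}{s^{k+1-i}(3d)^i}
\le\frac{\pi kq}{s^k}\le\frac\pi2.
\end{equation}
The last step uses $q\le n/\log n$ and~\eqref{eq:params}.

For $v\in Y_k(y)$, let $E_v$ be the set of pairs in $E$ whose route ends in $v$. Let $J_v$ be the indicator of the event that $P_e$ is open for some $e\in E_v$. Bonferroni's inequality and~\eqref{eq:pairs} give $\mathbb EJ_v\ge\pi|E_v|/2$. Hence
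\[
\sum_{v\in Y_k(y)}\mathbb EJ_v\ge\frac{\pi|E|}2\ge\frac{\theta^kq}{20\cdot3^kd^{k-1}}=\Omega(\log^{5/2}n).
\]
Routes with different ends are vertex-disjoint. So the $J_v$ are increasing functions of disjoint sets of arcs, and they are negatively associated. By Lemma~\ref{lem:chernoff}(iii), we have $\sum_vJ_v\ge\log^2n$ with probability at least $1-n^{-2}$. A union bound over $y$ shows that some outcome satisfies \ref{Q2}.
\end{proof}

\section{Construction of the embedding}\label{sec:embedding}

Let $T\in\cT(n,\Delta)$ and let $\Lambda$ be its set of leaves. In this section we assume that
\begin{equation}\label{eq:leaves}
|\Lambda|\ge n/\log^3n.
\end{equation}
Let $S:=T-\Lambda$. At least $|\Lambda|/\Delta\ge n^{1-1/k}\log^{k+3}n$ vertices of $S$ are adjacent to a leaf of $T$. By Lemma~\ref{lem:split} with $x=\lfloor\theta n/3\rfloor$, some subtree $S_0$ of $S$ with at most $\theta n$ vertices contains at least a $\theta/4$ fraction of them. Choose a set $P\subseteq V(S_0)$ of such vertices with
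\[
|P|=\lceil\theta n^{1-1/k}\log^{k+3}n/5\rceil.
\]
We root $S$ at an arbitrary vertex $r$ of $S_0$. All ancestors of vertices of $P$ then lie in $S_0$.

\medskip\noindent{\bf Step 1: Finding regular layers.}
At most $2\Delta^{k-1}\le|P|/2$ vertices have depth less than $k$. So there is a set $P_k\subseteq P$ of size at least $|P|/(6k+2)$ whose vertices have depth at least $k$ and whose depths are all congruent modulo $3k+1$.

For $i=k,\dots,1$, we define $P_{i-1}$ and $t_i$ as follows. Classify the parents of the vertices of $P_i$ by the largest power of $2$ that does not exceed their number of children in $P_i$. There are at most $\log n$ classes. Let $P_{i-1}$ be a class with the most children in $P_i$, and let $t_i$ be its power of $2$. Every vertex of $P_{i-1}$ has at least $t_i$ children in $P_i$, and $|P_{i-1}|t_i\ge|P_i|/(2\log n)$. Consequently,
\begin{equation}\label{eq:bushes}
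|P_0|t_1\cdots t_k\ge\frac{|P_k|}{(2\log n)^k}=\Omega(n^{1-1/k}\log^3n).
\end{equation}

We call the vertices of $P_0$ \emph{heads}. For each head $h$, choose a subtree of height $k$ rooted at $h$ whose $i$th level lies in $P_i$, and in which every vertex of level $i-1$ has exactly $t_i$ children, for all $i\in[k]$. This is the \emph{bush} of $h$. The depths of all heads are congruent modulo $3k+1$, so the bushes are pairwise disjoint. In particular, $|P_0|t_1\cdots t_k\le|P|\le n/\log n$.

\medskip\noindent{\bf Step 2: Separating the bushes.}
Call a subset of a bush \emph{initial} if it contains the head and induces a connected subgraph.

\begin{claim}\label{cl:heads}
There are sets $P'\subseteq P_0$ and $F\subseteq V(S_0)$ with $|P'|\ge|P_0|/2$ and $P'\subseteq F$ such that the following holds. Suppose that $I$ is the union of $F$ and an initial subset of the bush of each $h\in P'$. Then $F$ meets each of these bushes only in its head, $I$ is admissible, and every edge of $S[I]$ lies in $S[F]$ or in one of these bushes.
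\end{claim}
\begin{proof}
Suppose first that at least half of the heads have no head below them. Let $P'$ be the set of these heads, and let $F$ consist of $P'$ and all ancestors of its vertices. No vertex of $F$ lies below a vertex of $P'$, and $I$ is closed under taking ancestors. This gives the claim.

Otherwise, at least half of the heads $h$ have a head below them. For each such $h$, choose a head $h'$ below $h$ with no head between them. Let $P'$ be the set of the chosen heads, and let $F:=P'\cup\{r\}$. Since $h$ is the nearest head above $h'$, the chosen heads are distinct.

The depths of $h$ and $h'$ differ by at least $3k+1$. So the $2k$ nearest ancestors of $h'$ lie strictly between $h$ and $h'$. For each of these ancestors, $h$ is the nearest head above it. Hence the paths formed by these ancestors are pairwise disjoint and avoid $r$. They also avoid all bushes, because their depths lie in different residue classes modulo $3k+1$. These paths are exactly the bridges of $I$. Every vertex of $I\sm F$ has its parent in its own bush, and $r$ lies in no bush of $P'$. The claim follows.
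\end{proof}

\medskip\noindent{\bf Step 3: Embedding $S$.}
We first apply Lemma~\ref{lem:extend} to the graph $M[X]$ and the tree $S_0$, with $I=\emptyset$. Condition \ref{A1} holds by~\eqref{eq:params} and~\eqref{eq:X}, and \ref{A2} holds by \ref{G4} and~\eqref{eq:enough}. We obtain an embedding of $S_0$ into $M[X]$. Let $\phi$ be its restriction to $F$.

Next we apply Lemma~\ref{lem:distribute} with $A:=\phi(P')$ and the numbers $t_1,\dots,t_k$ from Step 1. The bounds on $q$ hold by Step 1 and Claim~\ref{cl:heads}. We obtain sets $Q_1,\dots,Q_k$, and we extend $\phi$ onto them level by level.

Suppose that every $u\in Q_{i-1}$ is the image of a vertex in level $i-1$ of a bush. That vertex has $t_i$ children in its bush, and \ref{Q1} assigns at most $t_i$ vertices of $Q_i$ to $u$. We map distinct children onto these vertices and leave the other children unembedded. After $k$ levels, $\phi$ is an embedding of $S[I]$ for a set $I$ as in Claim~\ref{cl:heads}. It satisfies
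\[
\phi(I)\cap W^*=\emptyset\qquad\text{and}\qquad Q_k\subseteq\phi(P\cap I).
\]

Finally, we apply Lemma~\ref{lem:extend} to $M$, $S$ and $I$. Condition \ref{A1} holds because $|\Lambda|\ge10\Delta m$ by~\eqref{eq:params} and~\eqref{eq:leaves}. Condition \ref{A2} holds by \ref{G1} for $W^*$ and~\eqref{eq:enough}. So $\phi$ extends to an embedding of $S$ that satisfies \ref{B1}.

\medskip\noindent{\bf Step 4: Embedding the leaves.}
Let $U:=V\sm\phi(V(S))$, so that $|U|=|\Lambda|$. We have to match every leaf to a vertex of $U$ that is adjacent in $M$ to the image of its parent. We verify Hall's condition. Let $\Lambda'\subseteq\Lambda$, and let $Y$ be the set of images of the parents of the leaves in $\Lambda'$.

If $|Y|\le2m$, then \ref{B1} gives $|N(Y)\cap U|\ge\Delta|Y|\ge|\Lambda'|$.

Suppose that $|Y|>2m$, and let $Z:=U\sm N(Y)$. As $M$ is $m$-joined and $Z$ is disjoint from $Y$, we have $|Z|<m$. By \ref{Q2}, every $z\in Z$ satisfies $|\Gamma(z)\cap Q_k|\ge\log^2n$. So \ref{G3} implies that $|\Gamma(Z)\cap Q_k|\ge|Z|$. Every vertex of $\Gamma(Z)\cap Q_k$ is the image of the parent of a leaf. It does not belong to $Y$, because it has a neighbour in $Z$. Hence at least $|Z|$ leaves lie outside $\Lambda'$, and
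\[
|\Lambda'|\le|\Lambda|-|Z|=|N(Y)\cap U|.
\]
Thus the matching exists, and $T\subseteq M$.

\section{Trees with few leaves}\label{sec:few}

Suppose now that~\eqref{eq:leaves} fails. As in~\cite{Kri10,JK20,Mon14}, we finish the embedding with bare paths instead of leaves. Let $l:=\lceil10^3\log^2n\rceil$ and $t:=\lfloor n/(2l)\rfloor$. By Lemma~\ref{lem:bare}, the tree $T$ has $t$ vertex-disjoint bare paths with $l$ vertices each. Let $S$ be the tree obtained by replacing each of them with an edge between its ends. Then $|S|=n-t(l-2)\le2n/3$.

By \ref{G1} and~\eqref{eq:enough}, Lemma~\ref{lem:extend} applies to $M$ and $S$ with $I=\emptyset$. It gives an embedding $\phi$ of $S$ that satisfies \ref{B1}. Let $x_i$ and $y_i$ be the images of the ends of the $i$th path, and let $W:=V\sm\phi(V(S))$. Then $|W|=t(l-2)\ge n/3$. Let $G$ be the subgraph of $M$ induced by $W$ and the vertices $x_1,y_1,\dots,x_t,y_t$. It has $n':=tl$ vertices.

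We check the assumptions of Theorem~\ref{thm:cover} for $G$, with $g:=10^{10}\log^4n'/\log\log n'$. Note that $g\le\Delta-1$ and $m\le|W|/2g$. In particular, $G$ is $\lceil|W|/2g\rceil$-joined. Let $Y\subseteq V(G)$ with $|Y|<\lceil|W|/2g\rceil$. If $|Y|\le2m$, then \ref{B1} gives
\[
|(N(Y)\sm Y)\cap W|\ge(\Delta-1)|Y|\ge g|Y|.
\]
If $|Y|>2m$, then the fact that $M$ is $m$-joined gives
\[
|(N(Y)\sm Y)\cap W|\ge|W|-|Y|-m\ge|W|/2\ge g|Y|.
\]
So Theorem~\ref{thm:cover} partitions $V(G)$ into paths with $l$ vertices, the $i$th of which joins $x_i$ and $y_i$. Together with $\phi$, these paths form a copy of $T$ in $M$.

We have shown that $M$ contains every tree in $\cT(n,\Delta)$ whenever \ref{G1}--\ref{G5} hold. This proves Theorem~\ref{thm:main}(i), and with it Theorems~\ref{thm:main} and~\ref{thm:distance}.\qed

\end{document}
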